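\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand*{\ZZ}{\mathbf{Z}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\se}{\subseteq}
\DeclareMathOperator{\Span}{Span}

\title{Eigenfunctionals for non-commuting positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod's joint eigenfunctional theorem is extended from commuting operators to monoids satisfying a law of Zimin type. It holds for submonoids of nilpotent groups of class two and fails in class three. We also characterize all monoids for which it holds. They are closed under products, contrary to a conjecture of Monod.
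\end{abstract}
\maketitle

\section{Introduction}
Monod~\cite{Monod} proved that commuting positive operators have a joint eigenfunctional on the ideal generated by a bounded orbit. Our first result is that commutativity is only the shortest of infinitely many laws with this effect.

\begin{ithm}\label{thm:law}
Let $S$ be a monoid satisfying a terminal Zimin law and acting by positive linear maps on an ordered vector space $V$. Let $v\in V^+$ and let $N_0$ be a weight on $S$. Assume that some non-zero positive linear functional $\zeta$ on $\Span(Sv)$ satisfies $\zeta(sv)\leq N_0(s)$ for all $s\in S$.

Then there exist a positive linear functional $J$ on $V_{Sv}$ and a character $t\leq N_0$ of $S$ with
\begin{equation*}
J(v)=1 \quad\text{and}\quad J(su)=t(s)\,J(u)\quad(s\in S,\ u\in V_{Sv}).
\end{equation*}
\end{ithm}

We call such a $J$ an \textbf{eigenfunctional}. Its domain is the \textbf{orbit ideal}
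\begin{equation*}\tag{$*$}
V_{Sv}=\big\{u\in V: \pm u\leq s_1v+\cdots+s_qv \text{ for some } s_1,\ldots,s_q\in S\big\}.
\end{equation*}
A \textbf{weight} is a map $N\colon S\to[0,\infty)$ with $N(1)=1$ and $N(xy)\leq N(x)N(y)$. A \textbf{character} is a multiplicative weight.

The \textbf{Zimin words} are $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. By a \textbf{Zimin law} we mean a law $U=W$ in which $U$ is a prefix of a Zimin word and $W\neq U$ is any rearrangement of the letters of $U$. It is \textbf{terminal} if $U$ and $W$ have different last letters. Here are three terminal Zimin laws:
\begin{equation}\label{eq:laws}
xy=yx,\qquad xyx=xxy,\qquad xyxzxyx=yxxzxxy.
\end{equation}
The third is a special case of the law $xyzyx=yxzxy$ of Malcev and Neumann--Taylor~\cite{NT}. It holds in every nilpotent group of class two, because there $xy$ and $yx$ differ by a central element.

\begin{rem}
The most general statement of~\cite{Monod} is the case of the law $xy=yx$ and the weight $N_0=1$. With arbitrary weights, the assumption on the orbit becomes necessary as well as sufficient: given $J$, take $\zeta=J$ and $N_0=t$. Note also that for right cancellative monoids any Zimin law will do, since common suffixes can be cancelled.
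\end{rem}

Say that a monoid $S$ has the \textbf{eigenfunctional property} if the theorem of~\cite{Monod} holds for it. That is, whenever $S$ acts by positive linear maps on a non-singular ordered vector space and $v\gneqq0$ has an order-bounded orbit, there is an eigenfunctional with $t\leq1$. Here \textbf{non-singular} means that no $v\gneqq 0$ is annihilated by all positive functionals. In this situation the assumption of Theorem~\ref{thm:law} holds with $N_0=1$.

The appearance of class two is no accident. Write $\gamma_iH$ for the lower central series of a group $H$. In the next statement, the factor $\ZZ$ accounts for the possibility of rescaling operators.

\begin{ithm}\label{thm:groups}
The following are equivalent for a group $G$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Every submonoid of $G\times\ZZ$ has the eigenfunctional property.
\item The group $\gamma_3H$ is finite for every finitely generated subgroup $H$ of $G$.
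\end{enumerate}
In particular, a torsion-free group satisfies \textup{(i)} if and only if it is nilpotent of class at most two.
\end{ithm}

By contrast, nilpotent \emph{groups} of every class fix a ray in cones with a compact base~\cite{CG}, and they have the fixed-point property for cones~\cite{Jenkins,Cones}. For some non-commutative semigroups of non-negative matrices, common eigenvectors were obtained in~\cite{SLS}.

\medskip
We turn to arbitrary monoids. Those satisfying the Markov--Kakutani theorem are characterized by almost invariant functions in $\ell^1$, following Day~\cite{Day} and Reiter. There is an analogous characterization here. It involves several characters at once, and the error is controlled pointwise rather than in norm. We identify $s\in S$ with $\delta_s$ in the convolution algebra $\ell^1(S)$. For a finite set $\Sigma\se S$, a character $t$ and $m\in\ell^1(S)$, define the function
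\begin{equation*}
\Delta_\Sigma(m,t)=\sum_{a,b\in\Sigma}\big|m*a-t(a)\,m\big|*b\ \in\ \ell^1(S)^+.
\end{equation*}

\begin{ithm}\label{thm:Reiter}
The following are equivalent for a monoid $S$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $S$ has the eigenfunctional property.
\item The statement of Theorem~\ref{thm:law} with $N_0=1$ holds for all actions of $S$.
\item For every finite $\Sigma\se S$ and $\epsilon>0$, there are characters $t_1,\ldots,t_k\leq1$ and $m_1,\ldots,m_k\in\ell^1(S)^+$ whose sum $m$ satisfies $m(1)>0$ and
\begin{equation*}
\sum_{i=1}^k\Delta_\Sigma(m_i,t_i)\leq\epsilon\, m\quad\text{at every point of } S.
\end{equation*}
\end{enumerate}
\end{ithm}

It is conjectured in~\cite{Monod} that products of groups or monoids do not preserve the existence of eigenfunctionals. For the property as defined above, with eigenvalues in $[0,1]$ as in the theorems of~\cite{Monod}, the criterion disproves this conjecture.

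\begin{ithm}\label{thm:product}
If two monoids have the eigenfunctional property, then so does their product.
\end{ithm}

For groups, products with a factor of subexponential growth were treated in~\cite{Cones}, in the language of fixed points in cones.

\medskip
Returning to laws, neither ingredient of Theorem~\ref{thm:law} can be omitted.

\begin{prop}\label{prop:nec}
Consider a finite set of laws valid in all commutative monoids. If it implies the eigenfunctional property, then it implies a Zimin law, and it implies a law whose two sides have different last letters.
\end{prop}

Theorem~\ref{thm:law} is the converse when a single law has both features. We have not determined whether two separate laws suffice.

Finally, here is the failure in class three. It is a discrete relative of the rigid curves of the Engel distribution~\cite{BH}.

\begin{exam}\label{exam:Engel}
Let $R=\ZZ[X]/(X-1)^3$ and $E=R\rtimes\ZZ$, where $h\in\ZZ$ acts as multiplication by $X^h$. This group is torsion-free and nilpotent of class three. Let $S$ be the submonoid generated by $x=(1,1)$ and $y=(1,-1)$.

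Given a word of length $n$ in $x,y$, let $h_i$ be the number of $x$ minus the number of $y$ among its first $i$ letters. The value of the word is $\big(\sum_{i=0}^{n-1}X^{h_i},h_n\big)$. Since $X^h=1+h(X-1)+\binom h2(X-1)^2$, this value determines
\begin{equation*}
n,\qquad\sum_{i=0}^nh_i(h_i-1)\qquad\text{and}\qquad\sum_{i=0}^nh_i(h_i+1).
\end{equation*}
The first sum vanishes exactly for the word $xyxy\cdots$ and the second exactly for $yxyx\cdots$. Hence an alternating word shares its value with no other word. It follows that
\begin{equation*}
x\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y\mapsto\begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{equation*}
defines an action of $S$ on $\RR^2$, all non-alternating words acting as zero. The orbit of $v=(1,1)$ is bounded by $v$. An eigenfunctional would have $t(x)=t(y)=0$, which is incompatible with $v=xv+yv$.
\end{exam}

\section{Proof of the theorems}
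Given an action of $S$ on $V$ and $v\in V^+$, let $C$ be the cone of positive linear functionals on $V_{Sv}$, with the topology of pointwise convergence. The monoid acts continuously on the right of $C$ by $(\xi s)(u)=\xi(su)$. By $(*)$ and the Kantorovich theorem~\cite[Theorem~1.36]{AT}, positive functionals on $\Span(Sv)$ extend to elements of $C$.

For $u$ as in $(*)$ we have $|\xi(u)|\leq\sum_j\xi(s_jv)$. Thus only $0\in C$ vanishes on the orbit, and a net in $C$ has a cluster point as soon as it is eventually bounded at each point of the orbit. We use this compactness freely.

For a weight $N$, let $\|\xi\|_N$ be the least $c\geq 0$ such that $\xi(sv)\leq cN(s)$ for all $s$, and $\infty$ if there is none. When it is finite, $\|\xi s\|_N\leq N(s)\|\xi\|_N$. Call a pair $(D,N)$ \textbf{admissible} if $N$ is a weight and $D\se C$ is a closed $S$-invariant convex subcone containing some $\xi\neq0$ with $\|\xi\|_N<\infty$. Pairs are ordered by inclusion of cones and pointwise comparison of weights.

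\begin{lem}\label{lem:min}
If $(D,N)$ is admissible, then $D$ contains an element $\eta$ with $\eta(v)=\|\eta\|_N=1$. Every admissible pair lies above a minimal one.
\end{lem}

\begin{proof}
Take $\xi\in D$ with $\|\xi\|_N=1$, and $s_n$ with $N(s_n)>0$ and $\xi(s_nv)/N(s_n)\to1$. Any cluster point of $\xi s_n/N(s_n)$ serves as $\eta$.

Given a chain of admissible pairs $(D_\alpha,N_\alpha)$, the function $\inf N_\alpha$ is a weight. The sets $\{\eta\in D_\alpha:\eta(v)=1,\ \|\eta\|_{N_\alpha}\leq1\}$ are nested, compact and non-empty. So $(\bigcap D_\alpha,\inf N_\alpha)$ is admissible and Zorn's lemma applies.
\end{proof}

Minimal cones come from~\cite{Cones,Monod}. Minimizing the weight as well is modelled on the construction of multiplicative seminorms on commutative Banach rings~\cite[\S1.2]{Berkovich}. We shall need no extremal rays.

Say that $S$ \textbf{produces squares} if there is $n$ with the following property: for all $s_1,\ldots,s_n\in S$, some rearrangement $W$ of $Z_n$ containing the factor $x_1x_1$ satisfies $W(s_1,\ldots,s_n)=Z_n(s_1,\ldots,s_n)$.

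\begin{lem}\label{lem:char}
Let $(D,N)$ be a minimal admissible pair. Then
\begin{equation}\label{eq:norm}
N(x)=\sup\big\{\|\xi x\|_N:\xi\in D,\ \|\xi\|_N=1\big\}\qquad(x\in S).
\end{equation}
If $S$ produces squares, then $N$ is a character.
\end{lem}

\begin{proof}
The right hand side of~\eqref{eq:norm} is a weight below $N$. It bounds $\eta(xv)$ for $\eta$ as in Lemma~\ref{lem:min}, so it equals $N$ by minimality.

We claim that if $N(x)>0$ and $0<\lambda<1$, then there is $s\in S$ with
\begin{equation}\label{eq:xsx}
N(xsx)>\lambda^2N(x)^2N(s).
\end{equation}
Suppose not, and define
\begin{equation*}
N'(y)=\inf\Big\{\big(\lambda N(x)\big)^k\prod_{i=0}^kN(s_i)\ :\ k\geq0,\ y=s_0xs_1\cdots xs_k\Big\}.
\end{equation*}
This function is submultiplicative, $N'\leq N$, and $N'(x)\leq\lambda N(x)$. In any such factorization we can group the displayed occurrences of $x$ in consecutive pairs, leaving out at most one. This gives $N(y)\leq\lambda^{k-1}N(x)^k\prod N(s_i)$. Hence $N'\geq\lambda N$. In particular $0<N'(1)\leq N'(1)^2$, so $N'(1)=1$. Thus $(D,N')$ is admissible, contradicting minimality. The claim follows.

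Now let $S$ produce squares, with the integer $n$, and let $N(x)>0$. Put $s_1=x$, and choose $s_{k+1}$ inductively by applying~\eqref{eq:xsx} to the element $z_k=Z_k(s_1,\ldots,s_k)$. All $N(z_k)$ and $N(s_k)$ are positive. If $P_k$ is the product of the values of $N$ over the $2^k-1$ factors of $z_k$, then $N(z_k)\geq\lambda^{2^k-2}P_k$ by induction. Rearranging $z_n$ so that it contains $x^2$, we find
\begin{equation*}
\lambda^{2^n-2}P_n\leq N(z_n)\leq P_n\,\frac{N(x^2)}{N(x)^2}.
\end{equation*}
Letting $\lambda\to1$ gives $N(x^2)=N(x)^2$, which also holds when $N(x)=0$. By iteration and submultiplicativity, $N(x^k)=N(x)^k$ for all $k$. Then $N(xy)^{k+1}\leq N(x)N(yx)^kN(y)$ for all $k$, and by symmetry
\begin{equation}\label{eq:trace}
N(xy)=N(yx)\qquad(x,y\in S).
\end{equation}

Fix again $x$ with $N(x)>0$ and consider the non-increasing limit
\begin{equation*}
N_x(s)=\lim_{k\to\infty}N(x^ks)/N(x)^k\ \leq N(s).
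\end{equation*}
This is a weight, since $N_x(1)=1$ and~\eqref{eq:trace} gives
\begin{equation*}
N(x^{2k}ss')=N(x^kss'x^k)\leq N(x^ks)\,N(x^ks').
\end{equation*}
By~\eqref{eq:norm} there are $\xi_k\in D$ and $r_k\in S$ with $\|\xi_k\|_N=1$ and $N(r_k)>0$, such that
\begin{equation*}
\eta_k=\frac{\xi_kx^kr_k}{N(x)^kN(r_k)}\quad\text{satisfies}\quad\eta_k(v)\geq\tfrac12.
\end{equation*}
By~\eqref{eq:trace} we have $N(x^kr_ks)=N(r_ksx^k)\leq N(r_k)N(x^ks)$, and so $\eta_k(sv)\leq N(x^ks)/N(x)^k$. A cluster point of $(\eta_k)$ shows that $(D,N_x)$ is admissible. Therefore $N_x=N$ and $N(xs)\geq N(x)N_x(s)=N(x)N(s)$. So $N$ is multiplicative.
\end{proof}

Call a monoid $M$ \textbf{rigid} if, for all $p,q,p',q'\in M$,
\begin{equation*}
\big(psq=p'sq'\ \text{ for all } s\in M\big)\ \Longrightarrow\ q=q'.
\end{equation*}
For groups this says that the centre is trivial. The next argument is a form of Schur's lemma, in the spirit of Martindale's extended centroid~\cite{Martindale}.

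\begin{prop}\label{prop:main}
Suppose that $S$ produces squares and that every rigid quotient of a submonoid of $S$ is a finite group. Then the statement of Theorem~\ref{thm:law} holds for $S$.
\end{prop}

\begin{proof}
The pair $(C,N_0)$ is admissible. Take a minimal pair $(D,t)$ below it; by Lemma~\ref{lem:char}, $t$ is a character. Write $\|\cdot\|=\|\cdot\|_t$ and $D_0=\{\xi\in D:\|\xi\|<\infty\}$. The set $F=\{s:t(s)>0\}$ is a submonoid, and the elements outside $F$ annihilate $D_0$.

Let $M$ be the monoid of the maps $\xi\mapsto\xi s/t(s)$ of $D_0$ with $s\in F$, written on the right. It is a quotient of $F$. Each of its elements has operator norm one by~\eqref{eq:norm}, and $\|\xi\|=\sup_{r\in M}(\xi r)(v)$ for $\xi\in D_0$.

We claim that $M$ is rigid. Assume $psq=p'sq'$ for all $s\in M$. Fix $n\geq1$ and set $w_k=(p')^kp^{2n-k}$ for $0\leq k\leq2n$. Then
\begin{equation*}
w_ksq=w_{k+1}sq'\qquad(s\in M,\ 0\leq k<2n).
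\end{equation*}
Choose $\xi\in D_0$ with $\|\xi\|=1$ and $\|\xi w_n\|\geq\frac12$. Put $\theta=e^{1/\sqrt n}$ and
\begin{equation*}
\eta=\sum_{k=0}^{2n}\theta^{-|k-n|}\,\xi w_k .
\end{equation*}
By positivity, $\|\eta\|\geq\frac12$. Shifting the index of summation gives, for all $s\in M$,
\begin{equation*}
\eta sq\leq\theta\,\eta sq'+\theta^{-n}\xi w_{2n}sq,\qquad
\eta sq'\leq\theta\,\eta sq+\theta^{-n}\xi w_0sq'.
\end{equation*}
Choose $r\in M$ with $(\eta r)(v)\geq\frac12\|\eta\|$ and let $\eta_n=\eta r/\|\eta\|$. Then $\|\eta_n\|\leq1$ and $\eta_n(v)\geq\frac12$. Replacing $s$ by $rs$, we see that $\eta_n$ satisfies both inequalities with error terms of norm at most $2e^{-\sqrt n}$. A cluster point $\eta_\infty$ of $(\eta_n)$ is therefore a non-zero element of $D_0$ with $\eta_\infty sq=\eta_\infty sq'$ for all $s\in M$.

Let $a,a'\in F$ represent $q,q'$. The cone
\begin{equation*}
\big\{\xi\in D:\ \xi sa/t(a)=\xi sa'/t(a')\ \text{ for all } s\in S\big\}
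\end{equation*}
is closed and $S$-invariant, and it contains $\eta_\infty$. By minimality it is $D$. Taking $s=1$ yields $q=q'$, as claimed.

By assumption, $M$ is then a finite group. Choose $\eta\in D_0$ with $\eta(v)=1$. The functional $\sum_{g\in M}\eta g$ is fixed by $M$ and is positive at $v$. After rescaling, it is an eigenfunctional with character $t$.
\end{proof}

What remains of Theorem~\ref{thm:law} is algebra. The following normal form is standard in the study of Zimin words, compare~\cite{Sapir}.

\begin{lem}\label{lem:form}
A monoid with a Zimin law satisfies a law $Z_n=W$, where $W$ is a rearrangement of $Z_n$ obtained by replacing the successive occurrences of $x_1$ by powers $x_1^{e_i}$, with some $e_i=0$ and some $e_i\geq2$. In particular, it produces squares.
\end{lem}

\begin{proof}
Appending a suffix to both sides gives a Zimin law of the form $Z_n=W$. Take one with $n$ minimal. Setting $x_1=1$ turns $Z_n$ into $Z_{n-1}(x_2,\ldots,x_n)$. By minimality, it turns $W$ into the very same word. Hence $W$ has the stated shape. The exponents have average one and are not all equal to one.
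\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Laws pass to submonoids and quotients. By Proposition~\ref{prop:main} and Lemma~\ref{lem:form}, it is enough to show that a rigid monoid $M$ with a terminal Zimin law is trivial.

We first show that $M$ satisfies $x=x^j$ for some $j\geq2$. Consider all laws $U=W$ of $M$ in which $U$ is a possibly empty prefix of a Zimin word, $W$ is any word, and the two sides are neither both empty nor end in the same letter. Take one with $U$ shortest. If $U$ is empty, identifying all variables gives $x^l=1$ with $l\geq 1$, as desired. Otherwise, the variable $x_k$ of highest index in $U$ occurs there exactly once, and $U=U''x_kU'$ where $U'$ is again a prefix of a Zimin word. If $x_k$ also occurred exactly once in $W$, say $W=W''x_kW'$, then rigidity would give a shorter law $U'=W'$ of the same kind. So it occurs $j\neq1$ times, and setting the other variables to $1$ gives $x=x^j$. If $j=0$, then $M$ is trivial and we are done.

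Next we show that $M$ is a group. Given $x,s\in M$, the element $e=x^{j-1}$ is idempotent. Put $a=es$ and $b=ese$. Since $ba=aa$ and $bb=ab$, a word of length $l$ in $a,b$ equals $a^{l-1}$ times its last letter. In the terminal Zimin law, substitute $b$ for the last variable of one side and $a$ for all other variables. We obtain $a^le=a^l$ for some $l$. As $a$ equals arbitrarily high powers of itself, $ae=a$. Thus $ese=es1$ for all $s$, and rigidity gives $e=1$. So $x$ is invertible.

Finally, write the law of Lemma~\ref{lem:form} as $Z_{n-1}x_nZ_{n-1}=W''x_nW'$. Rigidity gives the law $Z_{n-1}=W'$, and cancellation then gives $Z_{n-1}=W''$. Splitting these laws again in the same way, we arrive at $x_1=x_1^{e_i}$ for every $i$. Since some $e_i$ is zero, $M$ is trivial.
\end{proof}

We treat Theorem~\ref{thm:Reiter} next, because Theorem~\ref{thm:groups} depends on it. The separation argument adapts Day's~\cite{Day}. Summable functions that are pointwise almost invariant were used by Jenkins~\cite{Jenkins} for groups of subexponential growth. We let $S$ act on functions on $S$ by $(su)(x)=u(xs)$, so that $\langle m*s,u\rangle=\langle m,su\rangle$ for $m\in\ell^1(S)$ and $u\in\ell^\infty(S)$.

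\begin{proof}[Proof of Theorem~\ref{thm:Reiter}]
The implication (ii)$\Rightarrow$(i) was noted in the introduction.

(iii)$\Rightarrow$(ii). By Lemma~\ref{lem:min}, there is $\zeta\in C$ such that the function $f(x)=\zeta(xv)$ satisfies $f\leq1=f(1)$. Given $\Sigma\ni1$ and $\epsilon$, pair the inequality of (iii) with $f$. Since $\langle m,f\rangle>0$, there is an index $i$ with
\begin{equation*}
\langle m_i,f\rangle>0\quad\text{and}\quad\langle\Delta_\Sigma(m_i,t_i),f\rangle\leq\epsilon\,\langle m_i,f\rangle.
\end{equation*}
Define $\xi=\langle m_i,f\rangle^{-1}\sum_xm_i(x)\,\zeta x\in C$, so that $\xi(v)=1$. If $a,b_1,\ldots,b_q\in\Sigma$ and $\pm u\leq b_1v+\cdots+b_qv$, then
\begin{equation*}
|\xi(au)-t_i(a)\xi(u)|\leq\frac1{\langle m_i,f\rangle}\sum_{j=1}^q\big\langle|m_i*a-t_i(a)m_i|*b_j,\,f\big\rangle\leq q\epsilon.
\end{equation*}
In particular $\xi(av)\leq1+\epsilon$. As $\Sigma$ increases and $\epsilon\to0$, the pairs $(\xi,t_i)$ therefore have a cluster point $(J,t)$, which is as required.

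(i)$\Rightarrow$(iii). Fix $\Sigma$ and $\epsilon$. Let $Q$ be the convex cone of all $h\in\ell^1(S)$ admitting a bound by a finite sum
\begin{equation}\label{eq:Q}
h\leq\sum_i\big(\epsilon m_i-\Delta_\Sigma(m_i,t_i)\big),
\end{equation}
where $m_i\in\ell^1(S)^+$ and the $t_i\leq1$ are characters. We claim that $Q$ is dense. If not, some non-zero $f\in\ell^\infty(S)$ is non-positive on $Q$. Since $Q$ contains $-\ell^1(S)^+$, we have $f\gneqq0$. Apply (i) to $V=\ell^\infty(S)$ and $v=f$ to obtain $J$ and $t$.

Let $g=\sum_{b\in\Sigma}bf$, and let $K$ be the set of families $(u_a)_{a\in\Sigma}$ of functions with $|u_a|\leq g$. It is convex and compact for pointwise convergence. For every $m\in\ell^1(S)^+$, the choice of $f$ gives
\begin{equation*}
\epsilon\langle m,f\rangle\leq\langle\Delta_\Sigma(m,t),f\rangle=\max_{(u_a)\in K}\Big\langle m,\sum_{a\in\Sigma}\big(au_a-t(a)u_a\big)\Big\rangle.
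\end{equation*}
Apply the minimax theorem, with $m$ ranging over the probability measures on a given finite subset of $S$. It provides $(u_a)\in K$ such that
\begin{equation*}
\epsilon f\leq\sum_{a\in\Sigma}\big(au_a-t(a)u_a\big)
\end{equation*}
holds on that subset. By compactness, some $(u_a)\in K$ satisfies this on all of $S$. Each $u_a$ lies in $V_{Sf}$, and applying $J$ gives $\epsilon\leq0$. This contradiction proves the claim.

Now choose $h\in Q$ such that $r=|\delta_1-h|$ has $\ell^1$-norm less than one, and take $m_i,t_i$ as in~\eqref{eq:Q}. Then $\delta_1-r\leq h$. The series $\kappa=\sum_{n\geq0}r^{*n}$ converges in $\ell^1(S)^+$ and $\kappa*(\delta_1-r)=\delta_1$. The triangle inequality gives $\Delta_\Sigma(\kappa*m_i,t_i)\leq\kappa*\Delta_\Sigma(m_i,t_i)$. Convolving~\eqref{eq:Q} on the left by $\kappa$, we conclude
\begin{equation*}
\delta_1+\sum_i\Delta_\Sigma(\kappa*m_i,t_i)\leq\epsilon\sum_i\kappa*m_i .
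\end{equation*}
The functions $\kappa*m_i$ thus satisfy (iii), including positivity of their sum at $1$.
\end{proof}

If $1\in\Sigma$, then the function $m$ of (iii) satisfies
\begin{equation}\label{eq:sub}
m*a\leq\sum_it_i(a)m_i+\epsilon m\leq(1+\epsilon)m\qquad(a\in\Sigma).
\end{equation}
It follows that $m\geq(1+\epsilon)^{-n}m(1)$ on $\Sigma^n$. Since $m$ is summable and $\epsilon$ is arbitrary, the eigenfunctional property forces
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}|\Sigma^n|^{1/n}=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We verify (iii) for $S\times S'$. It is enough to consider finite sets $\Sigma\times\Sigma'$ containing the identity. Take $(m_i,t_i)$ for $(\Sigma,\epsilon)$ and $(m'_j,t'_j)$ for $(\Sigma',\epsilon)$, and consider the functions $m_i\otimes m'_j$ with the characters $t_i\otimes t'_j$. For $a\in\Sigma$ and $a'\in\Sigma'$,
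\begin{multline*}
\big|(m_i*a)\otimes(m'_j*a')-t_i(a)t'_j(a')\,m_i\otimes m'_j\big|\\
\leq|m_i*a-t_i(a)m_i|\otimes(m'_j*a')+m_i\otimes|m'_j*a'-t'_j(a')m'_j|.
\end{multline*}
Convolve on the right by $(b,b')\in\Sigma\times\Sigma'$ and sum over $i,j$. By (iii) and~\eqref{eq:sub}, the result is at most
\begin{equation*}
\epsilon m\otimes(m'*a'*b')+(m*b)\otimes\epsilon m'\leq2\epsilon(1+\epsilon)^2\,m\otimes m'.
\end{equation*}
So (iii) holds with the constant $2\epsilon(1+\epsilon)^2|\Sigma|^2|\Sigma'|^2$, which is arbitrarily small.
\end{proof}

For Theorem~\ref{thm:groups} we use the following classical facts, the first three of which can be found in~\cite[\S12.3, \S14.5]{Robinson}. Let $H_i$ denote the upper central series of a group $H$.
\begin{itemize}
\item (Hall) If $\gamma_{i+1}H$ is finite, then $H/H_{2i}$ is finite.
\item (Baer) If $H/H_i$ is finite, then $\gamma_{i+1}H$ is finite.
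\item (Levi) A torsion-free group with the law $[[b,a],a]=1$ is nilpotent of class at most two.
\item (Rosset~\cite{Rosset}) In a finitely generated group of subexponential growth, normal subgroups with solvable quotient are finitely generated.
\item (Wolf~\cite{Wolf}) Polycyclic groups of subexponential growth are virtually nilpotent.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, \textup{(ii)$\Rightarrow$(i)}]
As in~\cite{Monod}, compactness reduces the problem to small submonoids. Indeed, suppose that we have an eigenfunctional on $V_{S_0v}$ with $t\leq1$ for each finitely generated submonoid $S_0$ of $S\se G\times\ZZ$. At a vector $u$ as in $(*)$, these are eventually defined and bounded by $q$. Their limit along a cofinal ultrafilter is an eigenfunctional for $S$.

We may thus assume that $S$ lies in a group $H$ with $\gamma_3H$ finite, and we check the assumptions of Proposition~\ref{prop:main}. Choose $n$ with $2^{n-3}\geq|\gamma_3H|$. The word $Z_n$ contains $2^{n-3}$ disjoint copies of $Z_3$. For $0\leq i\leq 2^{n-3}$, let $W_i$ be obtained by rewriting the first $i$ copies according to the third law of~\eqref{eq:laws}. For given $s_1,\ldots,s_n$, the values of all $W_i$ lie in one coset of $\gamma_3H$, so that $W_i$ and $W_j$ have the same value for some $i<j$. By cancellation, rewriting only the copies $i+1,\ldots,j$ does not change the value of $Z_n$. Hence $S$ produces squares.

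Let $M$ be a rigid quotient of a submonoid $F\se S$. We show by induction on $i$ that elements of $F$ congruent modulo $H_i$ have the same image in $M$. This is clear for $i=0$. If $q\equiv q'$ modulo $H_{i+1}$, then $q'sq\equiv qsq'$ modulo $H_i$ for all $s\in F$, and rigidity completes the induction. Thus $M$ is a quotient of a submonoid of $H/H_4$, which is finite by Hall's theorem. So $M$ is a finite group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, \textup{(i)$\Rightarrow$(ii)}]
Condition (i) passes to subgroups and quotients. We may assume that $G$ has a finite symmetric generating set $A\ni1$, with word length $|\cdot|$, and we must show that $\gamma_3G$ is finite.

Suppose that $G$ acts on a non-singular space $V$, and that $v\gneqq0$ satisfies $gv\leq c^{|g|}w$ for all $g$, where $c\geq1$ and $w\in V$. The monoid $\{(g,n):|g|\leq n\}$ acts through the operators $c^{-n}g$, and the orbit of $v$ is bounded by $w$. So (i) provides an eigenfunctional $J$ for $G$ on $V_{Gv}$, with a character $\tau\colon G\to\RR_{>0}$. We use this for the first two of three claims.

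\smallskip
\emph{Claim 1: if $G$ is infinite, then it maps onto $\ZZ$.} (Compare Grigorchuk's theorem on Tychonoff groups~\cite{Grigorchuk}.) Choose a ray $(g_n)_{n\geq 0}$ with $|g_n|=n$ and $g_{n+1}\in g_nA$. In $V=\RR^G$, let $v(g_n)=2^n$ and $v=0$ elsewhere. The above applies with $c=2$ and $w(x)=2^{|x|}$. For $a\in A$, let $v_a$ be the restriction of $v$ to the points $g_{n+1}$ with $g_{n+1}=g_na$. Then $\sum_av_a\leq v$ and $\sum_aav_a=2v$. Applying $J$ shows that $\tau$ is not trivial, whence the claim.

\smallskip
\emph{Claim 2: if $H$ is normal of finite index in $G$, then every homomorphism $\chi\colon H\to\RR$ is invariant under conjugation by $G$.} Let $V$ be the finite-dimensional space of functions on $G$ with $u(hg)=e^{\chi(h)}u(g)$ for $h\in H$, and let $v\in V$ be strictly positive. The above applies with $w=v$, and $V_{Gv}=V$. Write $J(u)=\sum_ic_iu(g_i)$, where the $g_i$ are coset representatives. For $h\in H$ we have $(hu)(g_i)=e^{\chi(g_ihg_i^{-1})}u(g_i)$. Choosing $i$ with $c_i\neq0$, we get $\chi(g_ihg_i^{-1})=\log\tau(h)$. Hence $\chi$ is the restriction of $\log\tau$.

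\smallskip
\emph{Claim 3: if $G$ is torsion-free and nilpotent, then its class is at most two.} Otherwise, dividing by the isolator of $\gamma_4G$, we may assume that the class is exactly three. By Levi's theorem there are $a,b$ such that $d=[c,a]\neq1$, where $c=[b,a]$. We may assume that $a,b$ generate $G$. Then $\gamma_3G$ is central, free abelian, and generated by $d$ and $d'=[c,b]$. Choose a homomorphism $\varphi\colon\gamma_3G\to\ZZ$ with $\varphi(d)\neq0$ and divide $G$ by its kernel. Now $b'=b^{\varphi(d)}a^{-\varphi(d')}$ commutes with $c$. Therefore $b'$ and $\gamma_2G$ generate an abelian normal subgroup.

Let $X$ act on this subgroup as conjugation by $a$. Then $(X-1)^3=0$, while $(X-1)^2b'=d^{\pm\varphi(d)}$ has infinite order. Every non-zero ideal of the ring $R$ of Example~\ref{exam:Engel} contains a non-zero integer multiple of $(X-1)^2$, so $b'$ generates a module isomorphic to $R$. The resulting homomorphism $E\to G$ is injective, since its kernel meets $R$ trivially and $R$ is its own centralizer in $E$. By Example~\ref{exam:Engel}, this contradicts (i).

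\smallskip
To conclude, let $K\se G$ be the preimage of the torsion subgroup of $G/\gamma_3G$. By~\eqref{eq:growth} and Rosset's theorem, $K$ is finitely generated. Suppose that it is infinite, and let $K'$ be the intersection of the kernels of all homomorphisms $K\to\ZZ$. By Claim~1, $K/K'$ is free abelian of positive rank. The group $\Gamma=G/K'$ is torsion-free and polycyclic. By Wolf's theorem, it has a nilpotent normal subgroup $H$ of finite index.

By Claim~2, $\Gamma$ acts trivially on $(H/\gamma_2H)\otimes\QQ$. It therefore acts trivially on each $(\gamma_iH/\gamma_{i+1}H)\otimes\QQ$, which is a quotient of a tensor power. The isolators of the $\gamma_iH$ in $H$ thus form a series whose factors are central in $\Gamma$. By Baer's theorem and torsion-freeness, $\Gamma$ is nilpotent. By Claim~3, $\gamma_3G\se K'$. But then $K/K'$ is a torsion group, which is absurd. So $K$ is finite, and so is $\gamma_3G$.
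\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
In each of the given laws, and in their consequences, one side is a rearrangement of the other. Add the finitely many laws obtained by deleting variables. A theorem of Sapir~\cite{Sapir} states that if all nil-semigroups satisfying a finite set of laws are locally finite, then this set implies a non-trivial law $Z_n=W$.

Thus, if no Zimin law is implied, our laws hold in an infinite nil-semigroup with a finite generating set $A$. They still hold in the monoid $S$ obtained by adjoining an identity. Let $v\in\ell^\infty(S)$ be the indicator function of $\{x:xS\text{ is infinite}\}$. Then $v(1)=1$ and $v\leq\sum_{a\in A}av$. The zero of $S$ annihilates $v$ and every $a\in A$ is nilpotent, so an eigenfunctional would have $t(a)=0$ for all $a\in A$. This contradicts $J(v)=1$.

For the second assertion, let $a,b$ act on $\RR^2$ by $a(u_1,u_2)=(u_1,u_1)$ and $b(u_1,u_2)=(u_2,u_2)$. Both fix $v=(1,1)$. An eigenfunctional would satisfy both $J(u)=u_1$ and $J(u)=u_2$. Hence the monoid $\{1,a,b\}$ violates one of the laws. A product in this monoid equals its last non-identity factor. Deleting the variables that receive the value $1$, we obtain a law whose sides have different last letters.
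\end{proof}

\end{document}
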